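\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{\R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\bar{\mathcal{E}}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\bD}{\mathbf{D}}
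\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\esssup}{ess\,sup}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title{Constructing Sublinear Expectations\\ of Arbitrary Functions on Path Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the time-consistent sublinear expectations of Nutz and van Handel from upper semianalytic random variables to all functions on path space, under the same assumptions and within ZFC. For (random) $G$-expectations, we obtain the tower property even at nonmeasurable stopping times. We also show that it is consistent with ZFC, without large cardinals, that monotone convergence and the aggregation property can be kept on a $\sigma$-field containing all universally measurable and all projective sets. Counterexamples show that monotone convergence cannot hold for all functions, and that the second result is not a theorem of ZFC.
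\end{abstract}

{\small
\noindent\emph{Keywords} Sublinear expectation; $G$-expectation; Time-consistency; Optional sampling; Universally measurable set; Random real model

\noindent\emph{AMS 2020 Subject Classification} 93E20; 60G65; 28A05; 03E35
}

\section{Introduction}

We are concerned with the domain of conditional sublinear expectations on $\Omega=C_0(\R_+,\R^d)$. Suppose that a set $\cP(x)$ of probability measures is given for each history $x$ of the canonical process. Let $\cP$ be the set at time zero and let $X_\tau$ be the history at a stopping time $\tau$. Under conditions of measurability, invariance and stability under pasting, Nutz and van Handel \cite[Theorem~2.3]{NvH} showed that
\begin{equation}\label{eq:formula}
  \cE_\tau(\xi)=\sup_{P\in\cP(X_\tau)}E^P[\xi]
\end{equation}
maps the upper semianalytic functions into themselves, has the tower property
\begin{equation}\label{eq:tower}
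  \cE_\sigma(\cE_\tau(\xi))=\cE_\sigma(\xi),\qquad \sigma\le\tau,
\end{equation}
and solves the aggregation problem
\begin{equation}\label{eq:aggreg}
  \cE_\tau(\xi)=\mathop{\esssup^P}_{P'\in\cP(\tau;P)}E^{P'}[\xi|\cF_\tau]\quad P\mbox{-a.s.},\qquad P\in\cP.
\end{equation}
Here $\cP(\tau;P)$ consists of the $P'\in\cP$ that agree with $P$ on $\cF_\tau$.

Upper semianalytic functions cannot be subtracted. Thus an expression like $\cE_\sigma(\xi-\cE_\tau(\xi))$ is not covered, even for Borel $\xi$, whereas Peng's axioms \cite{Peng} call for a linear space. It is shown in \cite[Section~5.3]{NvH} that ZFC cannot provide an invariant linear space of measurable functions containing the bounded Borel functions. Our aim is to determine how much of the theorem can nevertheless be extended.

The main result is that the tower property needs no measurability of $\xi$ at all. Under the assumptions of \cite{NvH}, there is a canonical sublinear extension of $\cE$ to \emph{all} functions on $\Omega$ which satisfies \eqref{eq:tower} at every $\omega$ and for all stopping times (Theorem~\ref{th:main}). It also satisfies a pathwise, finitely additive counterpart of \eqref{eq:aggreg}. If the graph of $x\mapsto\cP(x)$ is Borel, as it is for random $G$-expectations, the measurability of the stopping times can be dropped as well (Theorem~\ref{th:rules}).

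These extensions need not satisfy the monotone convergence theorem, and one would like to keep that property, together with \eqref{eq:formula} and \eqref{eq:aggreg}, at least for universally measurable $\xi$. We show that this is consistent with ZFC (Theorem~\ref{th:count}). In the random real model, once unions of $\aleph_1$ nullsets are treated as null, \eqref{eq:formula}--\eqref{eq:aggreg} hold on a $\sigma$-field which contains all universally measurable and all projective sets. The graph of $\cP(\cdot)$ then only needs to be measurable in the same sense. The limitations of these three theorems are shown to be necessary in Section~\ref{se:counter}.

Let us relate these results to earlier work. The construction of \cite{NvH} has been developed for general control problems \cite{ElKarouiTan}, processes with jumps \cite{NeufeldNutz}, convex expectations \cite{Bartl} and backward equations \cite{PRS}, all for measurable data. The extension of the $G$-expectation in \cite{HuPeng} stays among the Borel functions. Carassus and Ferhoune \cite{CF1,CF2} do dynamic programming with projective functions in discrete time, assuming projective determinacy. That axiom has large cardinal strength, and it does not yield the tower property for universally measurable functions (Example~\ref{ex:univ}).

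Arbitrary functions are familiar for a single sublinear expectation \cite{DKN} and in discrete time \cite{DubinsSavage,MirandaDeCooman,ShaferVovk}, where one can compose one-step expectations. This is not available in continuous time. For instance, the tower property for the game-theoretic Poisson process in \cite{Erreygers} is established for deterministic times and functions of finitely many coordinates. Moreover, Vovk \cite{Vovk} observed that the paradox of Hardin and Taylor \cite{HardinTaylor} makes his countably subadditive upper probability degenerate when nonmeasurable strategies are admitted. Theorem~\ref{th:rules} shows that time-consistency by itself causes no such collapse.

Theorem~\ref{th:count} builds on the reflection argument of Larson, Neeman and Shelah \cite{LNS}. The idea of extending Lebesgue measure in the random real model goes back to Solovay; see \cite{Sacks}. A selection principle for universally measurable relations is studied in \cite{Zoble}. What we add to these ideas is a larger $\sigma$-field which is stable under projection and admits selections.

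\section{General Construction}\label{se:main}

\subsection{Notation}

The space $\Omega$ of continuous paths starting at zero carries the topology of locally uniform convergence. We write $B$ for the canonical process, $(\cF_t)$ for its raw filtration and $\fP(Y)$ for the Polish space of Borel probability measures on a Polish space $Y$. A \emph{history} is a pair
\[
  x=X_t(\omega):=(t,\omega_{\cdot\wedge t}).
\]
We then set $t_x=t$ and $\Omega_x=\{X_t=x\}$. The histories form a closed subset $\X$ of $\R_+\times\Omega$.

A \emph{stopping rule} is a function $\tau:\Omega\to\R_+$ which is constant on $\Omega_{X_\tau(\omega)}$ for each $\omega$. By Galmarino's test, the finite stopping times are exactly the Borel stopping rules; all our stopping times are finite. For a stopping rule $\tau$ and a history $x$, there are two possibilities: either $\tau>t_x$ on $\Omega_x$, or $\tau\le t_x$ on $\Omega_x$ and $X_\tau$ is constant there. We use this repeatedly. It implies that stopping rules are stable under $\wedge$ and $\vee$. A condition $\tau\ge t_x$ will only matter on $\Omega_x$, since $\tau$ can be replaced by $\tau\vee t_x$. For a stopping time $\tau$, we denote by $P^\omega_\tau$ a regular conditional distribution of $P$ given $\cF_\tau$.

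A function $\xi$ with values in $\oR=[-\infty,\infty]$ is upper semianalytic if the sets $\{\xi>c\}$ are analytic. We refer to \cite[Ch.\,7]{BS} for the standard facts on such functions, including the Jankov--von Neumann selection theorem. As in \cite{NvH}, we set $\sup\varnothing=-\infty$, and $E^P[\xi]=-\infty$ if $E^P[\xi^+]=E^P[\xi^-]=\infty$. In all other sums, $\infty-\infty=\infty$.

\subsection{Main Result}

For each $x\in\X$, let $\cP(x)\subseteq\fP(\Omega)$ be a set of measures concentrated on $\Omega_x$. These sets may be empty, except for the set $\cP$ at time zero. The following is \cite[Assumption~2.1]{NvH}, written without shifting the paths.

\begin{assumption}\label{as:main}
Let $x\in\X$, let $P\in\cP(x)$ and let $\tau\ge t_x$ be a stopping time.
\begin{enumerate}
\item The set $\{(\omega,Q):Q\in\cP(X_\tau(\omega))\}$ is analytic.
\item $P^\omega_\tau\in\cP(X_\tau(\omega))$ for $P$-a.e.\ $\omega$.
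\item If $\nu$ is an $\cF_\tau$-measurable kernel with $\nu(\omega)\in\cP(X_\tau(\omega))$ for $P$-a.e.\ $\omega$, then $\int\nu\,dP\in\cP(x)$.
\end{enumerate}
\end{assumption}

For universally measurable $\xi$, let $\cE_x(\xi)=\sup_{P\in\cP(x)}E^P[\xi]$. We call $\xi$ \emph{quasi-integrable at $x$} if $\cE_x(\xi^+)\wedge\cE_x(\xi^-)<\infty$. For any family $(U_x)_{x\in\X}$ of functionals, $U_\tau(\xi)$ denotes the function $\omega\mapsto U_{X_\tau(\omega)}(\xi)$. We use \cite[Theorem~2.3]{NvH} in the following form.

\begin{proposition}\label{pr:NvH}
Let Assumption~\ref{as:main} hold, let $\xi$ be upper semianalytic and let $\tau$ be a stopping time. Then $\cE_\tau(\xi)$ is upper semianalytic and satisfies \eqref{eq:aggreg}. If $\tau\ge t_x$, then $\cE_x(\xi)\le\cE_x(\cE_\tau(\xi))$, with equality if $\xi$ is quasi-integrable at $x$.
\end{proposition}

The equality is stated in \cite{NvH} without an integrability condition, but one is needed. For Wiener measure and $\xi=e^{B_1^2}(B_2-B_1)$, we have $\cE_1(\xi)=0$ and $\cE_0(\xi)=-\infty$. The argument of \cite{NvH} proves the form given here; we go through it in Step~2 of the proof of Theorem~\ref{th:count}.

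A \emph{system} is a family $U=(U_x)_{x\in\X}$ of $\oR$-valued functionals, defined on all functions $\Omega\to\oR$, such that
\begin{itemize}
\item[(S1)] $U_x(\xi)\le U_x(\eta)$ whenever $\xi\le\eta$ on $\Omega_x$;
\item[(S2)] $U_x(c)=c$ for all $c\in\oR$ if $\cP(x)\neq\varnothing$, and $U_x\equiv-\infty$ otherwise.
\end{itemize}
It is \emph{sublinear} if each $U_x$ is subadditive and $U_x(\lambda\xi)=\lambda U_x(\xi)$ for $0<\lambda<\infty$. Systems are ordered pointwise.

Let $\fT$ be the set of stopping times. We call $U$ \emph{superconsistent} if
\begin{equation}\label{eq:super}
  U_x(U_\tau(\xi))\le U_x(\xi)\quad\mbox{for all $x$, all $\xi$ and all $\tau\in\fT$ with $\tau\ge t_x$}.
\end{equation}
It is \emph{subconsistent} if the reverse inequality holds, and \emph{consistent} if both hold.

If no $\cP(x)$ is empty, these notions also make sense on the space of bounded functions. We then write $\fL(U)$ for the set of consistent systems $\Lambda\le U$ on that space such that each $\Lambda_x$ is linear. Thus $\Lambda_x$ is a finitely additive probability on all subsets of $\Omega_x$. We let $\fL(U;\tau,\Lambda)$ be the set of $\Lambda'\in\fL(U)$ such that $\Lambda'_0=\Lambda_0$ on the bounded functions of $X_\tau$.

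\begin{theorem}\label{th:main}
Let Assumption~\ref{as:main} hold. There exists a largest sublinear system $\bE$ with the following two properties. First,
\begin{equation}\label{eq:extends}
  \bE_x(\xi)=\cE_x(\xi)\quad\mbox{if $\xi$ is upper semianalytic and quasi-integrable at $x$.}
\end{equation}
Second, for every function $\xi:\Omega\to\oR$ and all stopping times $\sigma\le\tau$,
\begin{equation}\label{eq:towerAll}
  \bE_\sigma(\bE_\tau(\xi))(\omega)=\bE_\sigma(\xi)(\omega)\quad\mbox{for all }\omega\in\Omega.
\end{equation}
Suppose also that no $\cP(x)$ is empty, and let $\xi$ be bounded. Then there is $\Lambda^*\in\fL(\bE)$ such that $\Lambda^*_x(\xi)=\bE_x(\xi)$ for all $x\in\X$ simultaneously, and
\begin{equation}\label{eq:maxRep}
  \bE_\tau(\xi)=\max_{\Lambda'\in\fL(\bE;\tau,\Lambda)}\Lambda'_\tau(\xi)\quad\mbox{on $\Omega$, for all }\Lambda\in\fL(\bE).
\end{equation}
\end{theorem}

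\begin{remark}
If no $\cP(x)$ is empty, $\bE_\tau$ maps the linear space of all bounded functions into itself. By (S1) and sublinearity, $\bE_\tau(g+h\xi)=g+h\,\bE_\tau(\xi)$ on that space, for arbitrary bounded functions $g$ and $h\ge0$ of $X_\tau$. There is no conflict with \cite[Section~5.3]{NvH}, where the domain is required to consist of measurable functions.
\end{remark}

The obvious candidate for $\bE$, the outer expectation, is only superconsistent. We shall lower it to a consistent system by a form of Perron's method, based on the next two lemmas. For $\rho\in\fT$, we paste two systems by
\[
  (U\otimes_\rho V)_x(\xi):=U_x\big(V_{\rho\vee t_x}(\xi)\big).
\]
The result satisfies (S1) and inherits sublinearity. It satisfies (S2) if no $\cP(x)$ is empty.

\begin{lemma}\label{le:paste}
If $U$ and $V$ are superconsistent systems, then $W=U\otimes_\rho V$ satisfies \eqref{eq:super}.
\end{lemma}

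\begin{proof}
Fix $x$, $\xi$ and $\tau\ge t_x$. We may assume that $\rho\ge t_x$. With $\zeta=W_\tau(\xi)$, we claim that
\begin{equation}\label{eq:pasteClaim}
  V_\rho(\zeta)\le U_{\tau\wedge\rho}(V_\rho(\xi)).
\end{equation}
Fix $\omega$ and let $y=X_\rho(\omega)$.

Suppose that $\tau(\omega)<\rho(\omega)$ and let $z=X_\tau(\omega)$. Then $\rho>t_z$ on $\Omega_z$, so that $\zeta$ equals the constant $U_z(V_\rho(\xi))$ on $\Omega_y$. As $V_y(c)\le c$ for all constants $c$, the claim holds at $\omega$.

Suppose that $\tau(\omega)\ge\rho(\omega)$. Then $\tau\ge\rho=t_y$ on $\Omega_y$, and (S2) yields $\zeta=U_\tau(V_\tau(\xi))=V_\tau(\xi)$ on $\Omega_y$. Hence $V_y(\zeta)\le V_y(\xi)=U_y(V_\rho(\xi))$, by the superconsistency of $V$ and (S2).

This proves \eqref{eq:pasteClaim}. Applying $U_x$ and the superconsistency of $U$, we obtain $W_x(\zeta)\le U_x(V_\rho(\xi))=W_x(\xi)$.
\end{proof}

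\begin{lemma}\label{le:perron}
Let $U$ be a sublinear, superconsistent system which dominates some subconsistent system. Then the supremum $\bar U$ of all subconsistent systems below $U$ is sublinear and consistent.
\end{lemma}

\begin{proof}
Let $\mathfrak V$ be the set of sublinear, superconsistent systems $V$ with $\bar U\le V\le U$. It contains $U$. Let $V$ be the infimum of a chain $(V^i)$ in $\mathfrak V$. Then $V$ is a sublinear system, because our addition on $\oR$ commutes with decreasing limits. It is superconsistent because
\[
  V_x(V_\tau(\xi))\le V^i_x(V^i_\tau(\xi))\le V^i_x(\xi)\quad\mbox{for all }i.
\]
By Zorn's lemma, $\mathfrak V$ has a minimal element, which we now denote by $V$.

Let $\rho\in\fT$ and $W=V\otimes_\rho V$. Then $W\le V$ by superconsistency. If $L\le U$ is a subconsistent system, then $L\le V$ and hence $L\le L\otimes_\rho L\le W$. Thus $\bar U\le W\le V$, which also shows that $W$ satisfies (S2). By Lemma~\ref{le:paste}, $W\in\mathfrak V$, so that $W=V$. As $\rho$ was arbitrary, $V$ is consistent. In particular, $V\le\bar U$, and we conclude that $V=\bar U$.
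\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1.} We construct the systems required by Lemma~\ref{le:perron}. In this step, $\eta$ denotes an upper semianalytic function. Let $\cE^+_x(\eta)=\cE_x(\eta)$ if $\cE_x(\eta^+)<\infty$, and $\cE_x^+(\eta)=\infty$ otherwise. This functional is monotone and sublinear, and it equals $\cE_x(\eta)$ when $\eta$ is quasi-integrable at $x$. Define
\begin{align*}
  U_x(\xi)&=\inf\{\cE^+_x(\eta):\ \eta\ge\xi\mbox{ on }\Omega_x\},\\
  L_x(\xi)&=\sup\{\cE_x(\eta):\ \eta\le\xi\mbox{ on }\Omega_x\}.
\end{align*}
Then $L\le U$ are systems, $U$ is sublinear, and both satisfy \eqref{eq:extends}.

Let $\tau\ge t_x$. If $\eta\le\xi$ on $\Omega_x$, then $\cE_\tau(\eta)\le L_\tau(\xi)$ on $\Omega_x$. Proposition~\ref{pr:NvH} yields
\[
  \cE_x(\eta)\le\cE_x(\cE_\tau(\eta))\le L_x(L_\tau(\xi)),
\]
so that $L$ is subconsistent.

Next, let $\eta\ge\xi$ on $\Omega_x$ and $\cE_x(\eta^+)<\infty$. The function $\eta'=\cE^+_\tau(\eta)$ dominates $U_\tau(\xi)$ on $\Omega_x$. It is upper semianalytic since
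\[
  \{\eta'>c\}=\{\cE_\tau(\eta)>c\}\cup\{\cE_\tau(\eta^+)=\infty\}.
\]
Let $P\in\cP(x)$. We have $\cE_\tau(\eta^+)\ge0$ $P$-a.s.\ by Assumption~\ref{as:main}(ii), and $E^P[\cE_\tau(\eta^+)]\le\cE_x(\eta^+)<\infty$ by Proposition~\ref{pr:NvH}. Therefore, $\eta'=\cE_\tau(\eta)$ and $(\eta')^+\le\cE_\tau(\eta^+)$ $P$-a.s. It follows that
\[
  U_x(U_\tau(\xi))\le\cE_x^+(\eta')=\cE_x(\cE_\tau(\eta))=\cE_x(\eta).
\]
Hence $U$ is superconsistent.

\medskip\noindent\emph{Step 2.} Let $\bE=\bar U$ be given by Lemma~\ref{le:perron}. It is sublinear and satisfies \eqref{eq:towerAll}, and \eqref{eq:extends} follows from $L\le\bE\le U$. Any system satisfying \eqref{eq:extends} lies below $U$ by (S1). If it is also consistent, it lies below $\bar U$. Thus $\bE$ is the largest such system.

\medskip\noindent\emph{Step 3.} From now on, no $\cP(x)$ is empty and all functions are bounded. To find $\Lambda^*$, we combine the proof of the Hahn--Banach theorem by minimal sublinear functionals with the idea of Krylov's Markov selection \cite{Krylov}. For a sublinear, consistent system $V$ and a function $\eta$, let
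\[
  V^\eta_x(\zeta)=\inf_{\lambda\ge0}\big\{V_x(\zeta+\lambda\eta)-\lambda V_x(\eta)\big\}.
\]
This is a sublinear system. The choices $\lambda=0$ and $\lambda=1$ show that
\begin{equation}\label{eq:derivative}
  V^\eta\le V\quad\mbox{and}\quad V^\eta_x(-\eta)\le-V_x(\eta).
\end{equation}
Moreover, $V^\eta$ is superconsistent. Indeed, fix $\lambda\ge0$ and $\tau\ge t_x$, and let $h=V_\tau(\zeta+\lambda\eta)-\lambda V_\tau(\eta)$. As $h$ is a function of $X_\tau$, we have $V_\tau(h+\lambda\eta)=V_\tau(\zeta+\lambda\eta)$. The consistency of $V$ then gives
\[
  V^\eta_x(V^\eta_\tau(\zeta))\le V^\eta_x(h)\le V_x(h+\lambda\eta)-\lambda V_x(\eta)=V_x(\zeta+\lambda\eta)-\lambda V_x(\eta),
\]
and we take the infimum over $\lambda$.

As in Lemma~\ref{le:perron}, there is a minimal element $\Lambda^*$ among the sublinear, superconsistent systems below $\bE^{\,\xi}$. Lemma~\ref{le:paste} and minimality imply that $\Lambda^*\otimes_\rho\Lambda^*=\Lambda^*$ for all $\rho$; that is, $\Lambda^*$ is consistent. Using minimality again, $(\Lambda^*)^\eta=\Lambda^*$ for all $\eta$. By \eqref{eq:derivative}, we have $\Lambda^*_x(-\eta)\le-\Lambda^*_x(\eta)$, so that the sublinear functional $\Lambda_x^*$ is linear. Finally, \eqref{eq:derivative} for $V=\bE$ and $\eta=\xi$ shows that $\Lambda^*\le\bE$ and $\Lambda_x^*(\xi)\ge\bE_x(\xi)$.

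\medskip\noindent\emph{Step 4.} The inequality ``$\ge$'' in \eqref{eq:maxRep} is clear. Let $\Lambda'=\Lambda\otimes_\tau\Lambda^*$. This system is linear and superconsistent, hence consistent, and $\Lambda'\le\bE\otimes_\tau\bE=\bE$. We have $\Lambda'_0=\Lambda_0$ on the functions of $X_\tau$, while $\Lambda'_\tau(\xi)=\Lambda^*_\tau(\xi)=\bE_\tau(\xi)$.
\end{proof}

\section{Extension to Nonmeasurable Stopping Rules}\label{se:rules}

A stopping rule defined in terms of a nonmeasurable process such as $\bE_t(\xi)$ need not be a stopping time. In this section, we let $\fT$ be the set of all stopping rules. Lemmas~\ref{le:paste} and~\ref{le:perron} and Steps~3 and~4 above made no use of measurability, so they remain valid. Assumption~\ref{as:main} is still imposed for stopping times only.

\begin{theorem}\label{th:rules}
Let Assumption~\ref{as:main} hold and let $\{(x,P):P\in\cP(x)\}$ be Borel in $\X\times\fP(\Omega)$. There exists a largest sublinear system which agrees with $\cE$ on the upper semianalytic functions that are bounded from below, and which satisfies \eqref{eq:towerAll} for all functions $\xi$ and all stopping rules $\sigma\le\tau$. The last assertion of Theorem~\ref{th:main} holds for this system and all stopping rules.
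\end{theorem}

\begin{remark}
The theorem applies to the random $G$-expectations of \cite[Section~4]{NvH}. There, $P\in\cP(x)$ means that $P(\Omega_x)=1$ and that, after time $t_x$, the process $B$ is a local martingale with absolutely continuous quadratic variation whose density lies in a progressively measurable random set $\bD$. Assumption~\ref{as:main} holds by \cite[Theorem~4.3]{NvH}. The laws of local martingales with absolutely continuous quadratic variation form a Borel set \cite[Lemma~4.4]{NvH}, and the density has a Borel version which does not depend on $P$. The constraint says that the expected time spent by this version outside $\bD$ is zero, which is a Borel condition on $(x,P)$.

For $d=1$ and $\bD=\{1\}$, we obtain a finitely additive extension of Wiener measure to all sets of paths, with conditional expectations that have the tower property at every stopping rule.
\end{remark}

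The difficulty is that $\cE_\tau(\xi)$ need not be measurable even for Borel $\xi$, so that Step~1 above breaks down. We replace it by a pathwise argument in the spirit of Ville's maximal inequality.

We need the following form of the section theorem. Fix $x$ and $P$, and let $H(D)=\{X_t\in D\mbox{ for some }t\ge t_x\}$. If $D\subseteq\X$ is analytic, then
\begin{equation}\label{eq:section}
  P(H(D))=\sup\big\{P\{X_\rho\in D\}:\ \rho\ge t_x\mbox{ a stopping time}\big\}.
\end{equation}
Indeed, the Jankov--von Neumann theorem gives a universally measurable $T\ge t_x$ with $X_T\in D$ on $H(D)$. By inner regularity of the law of $X_T$, there are compact sets $K\subseteq D$ with $P(H(K))$ arbitrarily close to $P(H(D))$. As $X$ is continuous, we can take for $\rho$ its first entrance time into $K$ from $t_x$ on, truncated at a large constant.

In the next two lemmas, the assumptions of Theorem~\ref{th:rules} are in force. The first uses the predictable version of Knight's prediction process \cite{Knight}.

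\begin{lemma}\label{le:prediction}
Let $P\in\cP(x)$. There is a Borel map $\kappa:\X\to\fP(\Omega)$ such that $\kappa(X_\rho(\omega))=P^\omega_\rho$ $P$-a.s.\ for every stopping time $\rho$, and such that $P$-a.s.,
\begin{equation}\label{eq:allTimes}
  \kappa(X_t)\in\cP(X_t)\quad\mbox{for all }t\ge t_x.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, let $q_n(t)$ be the largest multiple of $2^{-n}$ strictly below $t$. Set $\kappa(t,\omega)=\lim_nP^\omega_{q_n(t)}$ if $t>0$ and the weak limit exists, and $\kappa(t,\omega)=P$ otherwise. This map is Borel.

A stopping time $\rho$ is either identically zero, in which case the claim is trivial, or strictly positive. In the raw filtration of $\Omega$, it is predictable and $\cF_\rho=\cF_{\rho-}$; cf.\ \cite[IV.94--103]{DM}. Let $f\in C_b(\Omega)$ and let $M$ be a c\`adl\`ag version of $E^P[f|\cF_{t+}]$. The predictable stopping theorem gives $M_{\rho-}=E^P[f|\cF_\rho]$, and likewise at each rational $q>0$. Since $M_{q_n(\rho)-}\to M_{\rho-}$, the first claim follows by letting $f$ run through a countable convergence-determining set.

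The set $D=\{y:\kappa(y)\notin\cP(y)\}$ is Borel. By Assumption~\ref{as:main}(ii), the right-hand side of \eqref{eq:section} vanishes, which proves \eqref{eq:allTimes}.
\end{proof}

Let $\Omega_x^\circ$ be the set of $\omega\in\Omega_x$ such that $\cP(X_t(\omega))\ne\varnothing$ for all $t\ge t_x$. By \eqref{eq:allTimes}, it has full measure under each $P\in\cP(x)$. If $y=X_t(\omega)$ with $\omega\in\Omega_x^\circ$ and $t\ge t_x$, then $\Omega_y^\circ\subseteq\Omega^\circ_x$. Let $\cC$ be the set of upper semianalytic functions bounded from below. A \emph{pair at $x$} consists of $\eta\in\cC$ and of $\tau\ge t_x$, where $\tau$ is a stopping rule or $\tau\equiv\infty$. We set $\cE_\infty(\eta)=\eta$.

\begin{lemma}\label{le:comparison}
Let $n\ge1$ and let $(\eta_i,\tau_i)$, $0\le i\le n$, be pairs at $x$. Then
\[
  \cE_{\tau_0}(\eta_0)\le\sum_{i=1}^n\cE_{\tau_i}(\eta_i)\ \mbox{ on }\Omega_x^\circ
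  \quad\mbox{implies}\quad
  \cE_x(\eta_0)\le\sum_{i=1}^n\cE_x(\eta_i).
\]
\end{lemma}

\begin{proof}
Let $S(y)=\sum_{i=1}^n\cE_y(\eta_i)$. This function is upper semianalytic on $\X$ by \cite[Props.\,7.47, 7.48]{BS}.

\medskip\noindent\emph{Step 1.} Let all $\tau_i$ be equal to one stopping rule $\tau$. Suppose for contradiction that $S(x)<E^P[\eta_0]$ for some $P\in\cP(x)$. Choose a bounded Borel function $\zeta\le\eta_0$ such that $\delta:=E^P[\zeta]-S(x)>0$. With $\kappa$ as in Lemma~\ref{le:prediction}, set
\[
  Z(y)=S(y)-E^{\kappa(y)}[\zeta].
\]
Then $Z$ is upper semianalytic, and there is a constant $C>0$ such that $Z(y)\ge-C$ whenever $\cP(y)\neq\varnothing$. By Proposition~\ref{pr:NvH},
\begin{equation}\label{eq:superMart}
  E^P[Z(X_\rho)]\le-\delta\quad\mbox{for all stopping times }\rho\ge t_x.
\end{equation}
On the other hand, let $\omega\in\Omega_x$ satisfy \eqref{eq:allTimes} and let $y=X_\tau(\omega)$. Then $E^{\kappa(y)}[\zeta]\le\cE_y(\eta_0)\le S(y)$. Hence $P$-a.e.\ path visits the analytic set $\{Z\ge0\}$, regardless of the measurability of $\tau$. Given $\eps>0$, \eqref{eq:section} now yields a stopping time $\rho\ge t_x$ with $E^P[Z(X_\rho)]\ge-C\eps$. For small $\eps$, this contradicts \eqref{eq:superMart}.

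\medskip\noindent\emph{Step 2.} We argue by induction on the number of finite $\tau_i$, for all $x$ at once. If there are none, we integrate the hypothesis under each $P\in\cP(x)$. Otherwise, $\tau=\min_i\tau_i$ is a stopping rule. Let $\omega\in\Omega_x^\circ$ and $y=X_\tau(\omega)$. On $\Omega_y$, we have $\tau_i\ge t_y$ for all $i$, and $\tau_j=t_y$ for some $j$. Thus $\cE_{\tau_j}(\eta_j)$ equals the constant $c=\cE_y(\eta_j)>-\infty$ there. We replace $(\eta_j,\tau_j)$ by $(c,\infty)$ and apply the induction hypothesis at $y$, which gives $\cE_y(\eta_0)\le S(y)$. As $\omega\in\Omega_x^\circ$ was arbitrary, we are in the situation of Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rules}]
With $n\ge1$ arbitrary and $(\eta_i,\tau_i)$ ranging over the pairs at $x$, define
\begin{align*}
  U_x(\xi)&=\inf\bigg\{\sum_{i=1}^n\cE_x(\eta_i):\ \xi\le\sum_{i=1}^n\cE_{\tau_i}(\eta_i)\mbox{ on }\Omega_x\bigg\},\\
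  L_x(\xi)&=\sup\big\{\cE_x(\eta_0):\ \cE_{\tau_0}(\eta_0)\le\xi\mbox{ on }\Omega_x^\circ\big\}.
\end{align*}
Lemma~\ref{le:comparison} shows that $L\le U$, and then the pairs $(\eta,\infty)$ show that $L=U=\cE$ on $\cC$. It follows that $L$ and $U$ are systems. Clearly $U$ is sublinear.

Let $\tau\ge t_x$ be a stopping rule and consider pairs as in the definition of $U_x(\xi)$. Fix $\omega\in\Omega_x$ and let $y=X_\tau(\omega)$. If $\tau_i(\omega)\ge\tau(\omega)$, then $(\eta_i,\tau_i)$ is a pair at $y$. Otherwise, $\cE_{\tau_i}(\eta_i)$ is a constant $c_i$ on $\Omega_y$, and we replace the pair by $(c_i\vee(-k),\infty)$. Letting $k\to\infty$, we find that
\[
  U_\tau(\xi)\le\sum_{i=1}^n\cE_{\tau\wedge\tau_i}(\eta_i)\quad\mbox{on }\Omega_x.
\]
As $(\eta_i,\tau\wedge\tau_i)$ are pairs at $x$, this shows that $U$ is superconsistent.

For a pair as in the definition of $L_x(\xi)$, the same two cases give $L_\tau(\xi)\ge\cE_{\tau\wedge\tau_0}(\eta_0)$ on $\Omega_x^\circ$. Here we use that $c_0>-\infty$, $\cE_y(c_0)=c_0$ and $\Omega_y^\circ\subseteq\Omega_x^\circ$ when $\omega\in\Omega_x^\circ$. Hence $L$ is subconsistent.

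Lemma~\ref{le:perron} now yields a sublinear, consistent system $\bar U$ with $L\le\bar U\le U$. Let $F$ be any sublinear, consistent system which equals $\cE$ on $\cC$. Then
\[
  F_x\bigg(\sum_i\cE_{\tau_i}(\eta_i)\bigg)\le\sum_iF_x(\cE_{\tau_i}(\eta_i))=\sum_i\cE_x(\eta_i),
\]
so that $F\le U$ and hence $F\le\bar U$. The last assertion follows from Steps~3 and~4 in the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Extension with Monotone Convergence}\label{se:count}

We now return to countably additive measures and to stopping times. Let $Y$ be a Polish space and $\mu\in\fP(Y)$. We call a set \emph{$\mu$-negligible} if it is covered by $\aleph_1$ Borel $\mu$-nullsets. We shall work under the following set-theoretic hypothesis.

\begin{assumption}\label{as:R}
\begin{enumerate}
\item The interval $[0,1]$ is not negligible for Lebesgue measure.
\item Let $Y$ be a Polish space and let a $\mu$-negligible set $N_\mu$ be given for each $\mu\in\fP(Y)$. Then there is $I\subseteq\fP(Y)$ with $|I|\le\aleph_1$ and $\bigcap_{\mu\in I}N_\mu=\varnothing$.
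\end{enumerate}
\end{assumption}

Every Borel probability measure is a Borel image of Lebesgue measure. Applying this to $\mu(\,\cdot\,|A)$, we see from (i) that a $\mu$-negligible Borel set $A$ is $\mu$-null. We can therefore define
\[
  \hat\mu(A)=\mu(A')\quad\mbox{if $A'$ is Borel and $A\triangle A'$ is $\mu$-negligible.}
\]
Then $\hat\mu$ is a countably additive measure which extends the completion of $\mu$. We write $\hat E^\mu$ for its integral. Each $\hat\mu$-measurable function is $\hat\mu$-a.e.\ equal to a Borel function, so that $\mu$ and $\hat\mu$ have the same $L^p$-spaces.

Let $\cU=\cU(Y)$ be the $\sigma$-field of sets that are $\hat\mu$-measurable for every $\mu\in\fP(Y)$. For a $\cU$-measurable $\xi:\Omega\to\oR$, we set
\[
  \hE_x(\xi)=\sup_{P\in\cP(x)}\hat E^P[\xi].
\]
This equals $\cE_x(\xi)$ if $\xi$ is universally measurable. Clearly $0\le\xi_n\uparrow\xi$ implies $\hE_x(\xi_n)\uparrow\hE_x(\xi)$.

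\begin{theorem}\label{th:count}
If ZFC is consistent, then so is ZFC together with Assumption~\ref{as:R}. Under that assumption, $\cU$ contains all universally measurable and all projective sets, and the following holds.

Let Assumption~\ref{as:main} hold with ``analytic'' replaced by ``in $\cU$'' and ``$P$-a.e.'' by ``$\hat P$-a.e.'' Let $\xi:\Omega\to\oR$ be $\cU$-measurable and let $\tau$ be a stopping time. Then $\hE_\tau(\xi)$ is $\cU$-measurable, and
\begin{equation}\label{eq:towerHat}
  \hE_x(\hE_\tau(\xi))=\hE_x(\xi)\quad\mbox{if }\tau\ge t_x\mbox{ and }\hE_x(\xi^+)\wedge\hE_x(\xi^-)<\infty.
\end{equation}
Furthermore,
\begin{equation}\label{eq:aggregHat}
  \hE_\tau(\xi)=\mathop{\esssup^P}_{P'\in\cP(\tau;P)}\hat E^{P'}[\xi|\cF_\tau]\quad\hat P\mbox{-a.s.\quad for all }P\in\cP.
\end{equation}
\end{theorem}

\begin{remark}
(a) If the graph in Assumption~\ref{as:main}(i) is universally measurable, so are the exceptional sets in (ii) and (iii), and the hats make no difference there. In particular, the theorem applies under Assumption~\ref{as:main} itself.

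(b) Given the theorem, the proof of Theorem~\ref{th:main} works with $\cU$-measurable functions in place of upper semianalytic ones. Under Assumption~\ref{as:R}, one sublinear, consistent system on all functions therefore agrees with $\hE$ on the quasi-integrable $\cU$-measurable functions.
\end{remark}

The proof rests on three lemmas. Forcing is used only in the first, whose argument is taken from \cite[Section~2]{LNS}.

\begin{lemma}\label{le:model}
Assumption~\ref{as:R} holds after adding $\aleph_2$ random reals to a model $M$ of ZFC and the continuum hypothesis.
\end{lemma}

\begin{proof}
Let $g\in2^{\omega_2}$ be generic for the measure algebra and let $M_\alpha=M[g|_\alpha]$ for $\alpha<\omega_2$. Write $\lambda$ for the coin-tossing measure on $2^\N$. We use the following standard facts; see \cite[Section~2]{LNS}. Cardinals and cofinalities are preserved, and each $M_\alpha$ has $\aleph_1$ reals. Every real lies in some $M_\alpha$, and if $\alpha$ has cofinality $\omega_1$, every real of $M_\alpha$ lies in an earlier $M_\beta$. Finally, given $\alpha$, every $y\in2^\N$ in $M[g]$ has the form $y=f(u)$, where $f:2^\N\to2^\N$ is a Borel map coded in $M_\alpha$ and $u$ avoids all Borel $\lambda$-nullsets coded in $M_\alpha$.

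Any $\aleph_1$ Borel $\lambda$-nullsets are coded in a single $M_\alpha$, so they miss some point $u$. This proves (i).

For (ii), we may assume that $Y=2^\N$ by Borel isomorphism; if $Y$ is countable, the Dirac measures suffice. For each $\mu$, choose codes for $\aleph_1$ Borel $\mu$-nullsets covering $N_\mu$. For each $\beta<\omega_2$, the codes chosen for the $\aleph_1$ measures coded in $M_\beta$ lie in a single $M_{\beta'}$, where $\beta<\beta'<\omega_2$. Iterating $\omega_1$ times, we find $\alpha$ of cofinality $\omega_1$ such that $M_\alpha$ contains the codes chosen for all its measures. Let $I$ be the set of these measures. Given $y=f(u)$ as above, we have $\mu:=\lambda\circ f^{-1}\in I$. The $f$-preimages of the nullsets chosen for $\mu$ are $\lambda$-null and coded in $M_\alpha$. Hence $y\notin N_\mu$.
\end{proof}

In the rest of this section, Assumption~\ref{as:R} is in force and $Y,Z$ are nonempty Polish spaces.

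\begin{lemma}\label{le:fubini}
Let $K:Y\to\fP(Z)$ be Borel and let $f:Z\to\oR$ be $\cU$-measurable. Let $\mu\in\fP(Y)$, let $Q=\int K\,d\mu$ and let $f'$ be a Borel function with $f'=f$ $\hat Q$-a.e. Then
\[
  \hat E^{K(y)}[f]=E^{K(y)}[f']\quad\mbox{for $\hat\mu$-a.e.\ }y.
\]
Consequently, $y\mapsto\hat E^{K(y)}[f]$ is $\cU$-measurable, and its $\hat\mu$-integral is $\hat E^Q[f]$ if $f^+$ or $f^-$ is $\hat Q$-integrable.
\end{lemma}

\begin{proof}
Cover $\{f\ne f'\}$ by Borel $Q$-nullsets $C_i$, $i<\omega_1$. Each of the Borel sets $\{y:K(y)(C_i)>0\}$ is $\mu$-null. For $y$ outside their union, $\{f\neq f'\}$ is $K(y)$-negligible. This proves the identity. The consequences follow because $\mu$ is arbitrary and Fubini's theorem applies to $f'$.
\end{proof}

For Dirac kernels, the lemma shows that $\cU$ is stable under Borel preimages and that $\mu\mapsto\hat\mu$ commutes with Borel images. For the identity map on $\fP(Z)$, it shows that $Q\mapsto\hat E^Q[f]$ is $\cU$-measurable. The next lemma replaces the theory of analytic sets.

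\begin{lemma}\label{le:selection}
Let $A\in\cU(Y\times Z)$. Its projection $\pi A$ belongs to $\cU(Y)$. For each $\mu\in\fP(Y)$, there is a Borel map $h:Y\to Z$ such that $(y,h(y))\in A$ for $\hat\mu$-a.e.\ $y\in\pi A$.
\end{lemma}

\begin{proof}
Fix $\mu$. For each $m\in\fP(Y\times Z)$, choose a Borel set $A_m$ such that $A\triangle A_m$ is $m$-negligible. Let $m'=m(\,\cdot\cap A_m)$ and let $\mu_m$ be the first marginal of $m'$. The Lebesgue decomposition gives Borel sets $D_m,S_m\subseteq Y$ such that $\mu_m$ is concentrated on $D_m\cup S_m$, while $\mu(S_m)=0$ and $\mu\ll\mu_m$ on $D_m$.

\medskip\noindent\emph{Step 1.} We find a selection on $D_m$. By disintegration, there is a Borel map $k:Y\times[0,1]\to Z$ such that $m'$ is the image of $\mu_m(dy)\,du$ under $(y,u)\mapsto(y,k(y,u))$. The complement of $A$ is covered by Borel $m'$-nullsets $C_i$, $i<\omega_1$. For each $i$, Fubini's theorem yields
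\[
  \mu_m\{y:(y,k(y,u))\in C_i\}=0\quad\mbox{for a.e.\ }u.
\]
By Assumption~\ref{as:R}(i), some $u$ has this property for all $i$. Then $h_m=k(\cdot,u)$ satisfies $(y,h_m(y))\in A$ for $\hat\mu$-a.e.\ $y\in D_m$.

\medskip\noindent\emph{Step 2.} We show that countably many sets $D_m$ exhaust $\pi A$. The set
\[
  N_m=(A\triangle A_m)\cup\big(A_m\setminus((D_m\cup S_m)\times Z)\big)
\]
is $m$-negligible. Let $I$ be as in Assumption~\ref{as:R}(ii). Each point of $A$ lies outside $N_m$ for some $m\in I$, and then it projects into $D_m\cup S_m$. Choose a countable $J\subseteq I$ for which $D=\bigcup_{m\in J}D_m$ has maximal $\mu$-measure. Then $\mu(D_m\setminus D)=0$ for all $m\in I$, so that
\[
  \pi A\setminus D\subseteq\bigcup_{m\in I}\big((D_m\setminus D)\cup S_m\big)
\]
is $\mu$-negligible. By Step~1, $D\setminus\pi A$ is $\mu$-negligible as well. Thus $\pi A$ is $\hat\mu$-measurable, and $h$ is obtained by piecing together the maps $h_m$, $m\in J$.
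\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
The consistency follows from Lemma~\ref{le:model}. The $\sigma$-field $\cU$ contains the universally measurable sets by definition, and the projective sets by Lemma~\ref{le:selection}. With our lemmas at hand, we can follow the scheme of \cite{NvH}. Let $V=\hE_\tau(\xi)$ and $\Gamma=\{(\omega,Q):Q\in\cP(X_\tau(\omega))\}$.

\medskip\noindent\emph{Step 1.} The set $\{V>c\}$ is the projection of $\{(\omega,Q)\in\Gamma:\hat E^Q[\xi]>c\}$. Hence $V$ is $\cU$-measurable by Lemmas~\ref{le:fubini} and~\ref{le:selection}.

Let $\iota(\omega)=\omega_{\cdot\wedge\tau(\omega)}$. If $A\in\cU$ is determined by $X_\tau$, then $A=\iota^{-1}(A)$. By Lemma~\ref{le:fubini}, $\hat P(A)$ then depends only on $P\circ\iota^{-1}$; that is, on the restriction of $P$ to $\cF_\tau$.

\medskip\noindent\emph{Step 2.} Let $\tau\ge t_x$ and $P\in\cP(x)$. By invariance,
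\begin{equation}\label{eq:upper}
  \hat E^{P^\omega_\tau}[\xi]\le V(\omega)\quad\hat P\mbox{-a.s.}
\end{equation}
If $\hat E^P[\xi^-]<\infty$, Lemma~\ref{le:fubini} gives $\hat E^P[\xi]\le\hat E^P[V]$; otherwise, this inequality is trivial. Thus $\hE_x(\xi)\le\hE_x(V)$.

Let $\eps>0$ and $V_\eps=(V-\eps)\wedge\eps^{-1}$. The projection of
\[
  \big\{(\omega,Q)\in\Gamma:\ \hat E^Q[\xi]\ge V_\eps(\omega)\big\}
\]
is the set $\{\cP(X_\tau)\neq\varnothing\}$, which has full $\hat P$-measure. We apply Lemma~\ref{le:selection} with $\mu=P\circ\iota^{-1}$ and set $\nu=h\circ\iota$. This kernel is $\cF_\tau$-measurable and satisfies
\begin{equation}\label{eq:lower}
  \nu(\omega)\in\cP(X_\tau(\omega))\quad\mbox{and}\quad\hat E^{\nu(\omega)}[\xi]\ge V_\eps(\omega)\quad\hat P\mbox{-a.s.}
\end{equation}
Hence $\bar P=\int\nu\,dP\in\cP(x)$. If $\hE_x(\xi^+)<\infty$, Lemma~\ref{le:fubini} yields
\[
  \hat E^P[V_\eps]\le\hat E^{\bar P}[\xi]\le\hE_x(\xi).
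\]
Either $\hat E^P[V]=-\infty$, or the left-hand side increases to $\hat E^P[V]$ as $\eps\downarrow0$. In both cases $\hat E^P[V]\le\hE_x(\xi)$, and \eqref{eq:towerHat} follows. If instead $\hE_x(\xi^+)=\infty$ and $\hE_x(\xi^-)<\infty$, then $\hE_x(\xi)=\infty$ and the first inequality suffices.

\medskip\noindent\emph{Step 3.} Let $P\in\cP$ and $P'\in\cP(\tau;P)$. By Lemma~\ref{le:fubini}, $\hat E^{P'}[\xi|\cF_\tau]$ is $\hat P'$-a.s.\ the integral of $\xi$ under the extension of $(P')^\omega_\tau$. By \eqref{eq:upper}, it is at most $V$ $\hat P'$-a.s., and hence $\hat P$-a.s.\ by Step~1. As the essential supremum is attained along a countable subfamily, this proves ``$\ge$'' in \eqref{eq:aggregHat}. Conversely, the measure $\bar P$ of Step~2 belongs to $\cP(\tau;P)$ and has the conditional distribution $\nu$. Thus \eqref{eq:lower} shows that $\hat E^{\bar P}[\xi|\cF_\tau]\ge V_\eps$ $\hat P$-a.s., and we let $\eps\downarrow0$.
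\end{proof}

\section{Counterexamples}\label{se:counter}

Each of our theorems comes with a restriction, and we now show that these cannot be removed. We take $d=1$. In the first two examples, $\cE$ is the $G$-expectation for $\bD=[1,2]$, of which we use two properties.
\begin{itemize}
\item[(a)] If $P\in\cP(x)$ and $t>t_x$, the law of $X_t$ has no atoms. Indeed, on an atom, the Dambis--Dubins--Schwarz Brownian motion would follow a fixed path for a positive time.
\item[(b)] There is a Borel function $R_t:\Omega\to[1,2]$ of the increments on $[t,t+1]$ such that, whenever $t_x=t$ and $a\in[1,2]$, some $P\in\cP(x)$ satisfies $P\{R_t=a\}=1$. One can take the upper limit of the dyadic quadratic sums, truncated to $[1,2]$.
\end{itemize}

\subsection{Monotone Convergence Cannot Hold for All Functions}

The following uses the prediction paradox of \cite{HardinTaylor}, in the same way as \cite{Vovk}. The passage to projective sets iterates the construction in \cite[Section~5.3]{NvH}.

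\begin{example}\label{ex:monotone}
Let $\cH$ be a linear space of bounded functions which contains the bounded Borel functions. Let the functionals $F_x:\cH\to\R$ satisfy (S1) and agree with $\cE_x$ on Borel functions. Suppose that $F_t(\cH)\subseteq\cH$ and $F_0\circ F_t=F_0$ for all deterministic $t$. We claim that $F_0$ violates monotone convergence in each of these cases:
\begin{enumerate}
\item $\cH$ consists of all bounded functions;
\item $\cH$ is arbitrary and G\"odel's axiom of constructibility holds.
\end{enumerate}

Fix a well-ordering of $\Omega$ and let $g(x)$ be the least element of $\Omega_x$. For each $\omega$, the sequence $g(X_{1/k}(\omega))$ is nonincreasing and hence eventually constant. Thus
\[
  A_n:=\{g(X_{1/k})=g(X_{1/n})\mbox{ for all }k\ge n\}\ \uparrow\ \Omega.
\]
If $t_x=1/(n+1)$, all paths in $A_n\cap\Omega_x$ agree with $g(x)$ on $[0,1/n]$. Provided that $\1_{A_n}\in\cH$, (a) and (S1) yield $F_x(\1_{A_n})=0$. Therefore, $F_0(\1_{A_n})=0$ for all $n$, which proves~(i).

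Under constructibility, we can choose a projective well-ordering. The sets $A_n$ are then projective and determined by $X_1$. So it suffices to show that $\1_A(X_t)\in\cH$ for all $t$ and all projective $A\subseteq\X$. We use induction along the projective hierarchy. Borel sets and complements are clear. Let $A$ be the projection of a set $A'\subseteq\X\times[1,2]$ from a class that has already been treated. Then $\xi=\1_{A'}(X_t,R_t)$ is in $\cH$, by the induction hypothesis at time $t+1$. Let $t_x=t$. On $\Omega_x$, we have $\xi=0$ if $x\notin A$, and $\1_{\{R_t=a\}}\le\xi\le1$ if $(x,a)\in A'$. By (b), $\1_A(X_t)=F_t(\xi)\in\cH$.
\end{example}

Case (ii) shows that ZFC cannot produce an extension with monotone convergence on any invariant linear space containing the Borel functions.

The induction in the example holds in ZFC. If the elements of $\cH$ are measurable for the completion of Wiener measure, it follows that all projective sets are Lebesgue measurable. By Shelah's theorem \cite{Shelah}, $\aleph_1$ is then inaccessible in the constructible universe. Passing from $P$ to $\hat P$ is thus what allows Theorem~\ref{th:count} to avoid large cardinals.

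\subsection{Universal Measurability Does Not Suffice in ZFC}

A set is universally null if it is null for every atomless Borel probability measure; such a set is universally measurable. By a theorem of Grzegorek (see \cite[Section~2]{LNS}), there is a universally null set $N\subseteq[1,2]$ whose cardinality is the least cardinality of a Lebesgue-nonmeasurable set.

\begin{example}\label{ex:univ}
Let $A$ be a set of histories at time $1$ with $|A|\le|N|$, and let $\Gamma$ be the graph of an injection $A\to N$. Then $\Gamma$ is universally null. Indeed, given an atomless measure, only countably many points of $\Gamma$ lie over the atoms of the second marginal, and the atomless part of that marginal does not charge $N$. Hence $\xi=\1_\Gamma(X_1,R_1)$ is universally measurable, and (a) and (b) give
\[
  \cE_0(\xi)=0,\qquad\cE_1(\xi)=\1_A(X_1).
\]
In ZFC, we can choose $A$ such that $\cE_1(\xi)$ is not Wiener measurable. So the measures have to be extended in Theorem~\ref{th:count}.

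Under the continuum hypothesis, we can let $A$ consist of all histories at time $1$. Then $\cE_0(\cE_1(\xi))=1\neq\cE_0(\xi)$. In view of Theorem~\ref{th:count}, the existence of a time-consistent extension which agrees with \eqref{eq:formula} on all bounded universally measurable functions is independent of ZFC. Projective determinacy does not imply it either, since the continuum hypothesis can be forced without adding reals.
\end{example}

\subsection{Analytic Graphs Do Not Suffice for Stopping Rules}

Finally, ZFC does not prove Theorem~\ref{th:rules} with ``analytic'' in place of ``Borel''.

\begin{example}
Assume the axiom of constructibility. There is a function $c:\R\to\{1,2\}^\N$ whose graph is coanalytic and has no perfect subset \cite[Section~5A]{Moschovakis}. This graph is universally null. For $e\in\{1,2\}^\N$, let $t(e)=\sum_{j\ge1}e_j4^{-j}$ and let $t_n(e)$ be the $n$th partial sum. Let $C$ be the set of histories $(t(e),\omega)$ such that
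\[
  \big(e_{2^n(2k-1)}\big)_{k\ge1}=c\big(\omega_{t_n(e)}\big)\quad\mbox{for all }n\ge0.
\]
As $e\mapsto t(e)$ is continuous and injective, $C$ is coanalytic. Since $2^n(2k-1)>n$, these equations determine $e$ recursively from the path. Thus each path visits $C$ exactly once, and the time $\tau>0$ of this visit is a stopping rule.

Let $W_x$ be the law of Brownian motion continued from $x$. Set $\cP(x)=\{W_x\}$ for $x\notin C$ and $\cP(x)=\varnothing$ for $x\in C$. This family has an analytic graph. Let $x\notin C$ and let $\rho\ge t_x$ be a stopping time. If $\omega\in\Omega_x$ and $X_\rho(\omega)\in C$, then $\rho(\omega)=t(e)>t_x$ for some $e$. Hence $(\omega_q,(e_{2^n(2k-1)})_k)$ lies in the graph of $c$ for some $n$ and some rational $q>t_x$. For fixed $n$ and $q$, this event is $W_x$-null, because $e$ is a Borel function of $\rho$ and the law of $B_q$ has no atoms. Therefore, $W_x\{X_\rho\in C\}=0$, and Assumption~\ref{as:main} follows from the strong Markov property.

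However, $\cE_\tau(0)\equiv-\infty$ while $\cE_0(0)=0$. No monotone extension of $\cE$ can have the tower property at $\tau$.
\end{example}

\end{document}
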